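\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\T{\mathcal{T}}
\def\I{\mathbb{I}}
\def\dd{\mathrm{d}}
\def\eps{\varepsilon}

\title{$L^p$ optimal prediction of the last zero\\ of an arbitrary L\'evy process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be any L\'evy process drifting to infinity and let $g$ be its last time below zero. For every $p>0$ we find a stopping time that minimises $\E|\tau-g|^p$, assuming only the necessary condition $\E(g^p)<\infty$. For $p\neq1$ the rule compares the age of the current positive excursion with a function $a(X_t)$, and $a$ is characterised by one equation that contains no other unknown. The same result holds for the last exit of a Feller process from a closed set. Baurdoux and Pedraza (2024) treated $p>1$ for spectrally negative processes with atomless L\'evy measure, through a coupled system for the boundary and the value function. For $p>1$ we also prove that the optimal stopping time is unique and that the boundary is continuous exactly when $X$ is non-lattice. For $p<1$, first passage over an age-dependent level remains optimal if $X$ has no positive jumps, and we show that this can fail otherwise.
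\end{abstract}

\tableofcontents

\section{Introduction}

The last time at which a process lies below a given level has a clear meaning in several applied models. For the surplus of an insurance portfolio it is the time of final recovery \citep{CY}. For a degrading device it is the time after which the damage is permanent \citep{PR}. Such a time cannot in general be recognised when it occurs, so one looks for the stopping time closest to it.

Most of the known solutions concern the $L^1$ distance. \citet{DPS} treated the last zero of a Brownian motion with drift, \citet{GH} the last passage time of a transient diffusion, and \citet{BvS} the time of the supremum of a L\'evy process. The last zero of a spectrally negative L\'evy process was studied by \citet{BP20,BP23}, on an infinite and on an exponential horizon. Prediction in $L^p$ was proposed by \citet{Sh}. For a L\'evy process $X$ drifting to infinity, the problem is
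\begin{equation}\label{problem}
V_*=\inf_{\tau\in\T}\E|\tau-g|^p,\qquad g=\sup\{t\ge0:X_t\le0\},
\end{equation}
where $\T$ is the set of stopping times.

The closest earlier work is \citet{BP24}, which solves \eqref{problem} for $p>1$ when $X$ is spectrally negative and its L\'evy measure has no atoms. Let $U_t$ be the age of the current excursion above zero. Their optimal rule stops when $X_t\ge b(U_t)$, for a continuous non-increasing curve $b$. The curve is determined jointly with a value function of two variables and two constants. Uniqueness for that system is proved among candidates satisfying an additional inequality, which involves the unknown value function.

We solve \eqref{problem} for every L\'evy process drifting to infinity and every $p>0$. For $p\ne1$ we describe the boundary by a critical age $a(x)$ at each level $x$. When $p>1$, and with $a=0$ on $(-\infty,0]$, this function is characterised by
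\begin{equation}\label{intro}
p\,\E_x\int_g^\infty\Big(\inf_{0\le r\le s}\{a(X_r)+s-r\}\Big)^{p-1}\dd s=\E_x(g^p),\qquad x>0.
\end{equation}
The left-hand side at $x=0$ equals $V_*$. The value function does not appear in \eqref{intro}, and no additional inequality is needed. The main results are the following.
\begin{enumerate}
\item An equation of this kind solves the prediction problem for every $p\neq1$, and for the last exit of a Feller process from a closed set. Approximate solutions give nearly optimal rules (Theorem \ref{thmA}).
\item For L\'evy processes and $p>1$, the optimal stopping time is unique. We give necessary and sufficient conditions for $b$ to be continuous and for $b$ to reach zero (Theorem \ref{thmB}(i)).
\item For $p<1$ and no positive jumps, it is optimal to stop on crossing a non-decreasing curve. For each $p<1$ there is a process with two-sided jumps for which no curve-crossing rule is optimal (Theorem \ref{thmB}(iii) and (iv)).
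\end{enumerate}
For completeness we also extend the median rule of \citet{BP20} for $p=1$ to all L\'evy processes. That case needs only a known Wiener--Hopf argument; compare \citet{CST}.

The method draws on earlier ideas. Representing a cost by a running extremum, through integration over a parametrised family of stopping problems, is due to \citet{BEK}; see also \citet{BF} and, for free-boundary equations, \citet{Fe}. Our verification argument resembles the prevailing-charge argument of \citet{We}. \citet{KS} characterise stopping boundaries of diffusions by reflecting the space variable. Here the reflected variable is the age, which may be reset infinitely often in finite time, and the state space needs no order. The stopping regions for $p>1$ and $p<1$ have the shapes of the barriers of Root and Rost \citep[see][]{Ob}.

Section \ref{sec:prelim} fixes notation and Section \ref{sec:main} states the two theorems. They are proved in Sections \ref{sec:solution} and \ref{sec:levy}. Section \ref{sec:examples} contains examples, including the exact decay of $b$ for spectrally negative processes with a Gaussian part. Two technical proofs are placed in the Appendix.

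\section{Preliminaries}\label{sec:prelim}

Let $X$ be a conservative Feller process on a locally compact separable metric space $(\mathbb S,d)$. It has c\`adl\`ag paths, laws $\P_x$ and the usual augmented natural filtration $(\F_t)$. Stopping times may be infinite. Fix $p>0$ and a non-empty closed set $K$, and put
\[
T=\inf\{t\ge0:X_t\in K\},\qquad g=\sup\{t\ge0:X_t\in K\},
\]
\[
h(x)=\P_x(T=\infty),\qquad M(x)=\E_x(g^p),
\]
with $\inf\emptyset=\infty$ and $\sup\emptyset=0$. Our standing assumption is
\begin{equation}\label{H}
M<\infty\ \text{ on }\mathbb S,\qquad 0<h<1\ \text{ on }K^c.
\end{equation}

Given an initial age $u$, the age of the current excursion from $K$ is
\[
U_t=\begin{cases}u+t,&t<T,\\ t-\sup\{s\le t:X_s\in K\},&t\ge T.\end{cases}
\]
We write $\P_{u,x}$ to indicate the initial age, and $\P_x=\P_{0,x}$. If $x\in K$, the value of $u$ is irrelevant. Since $K$ is closed, $U$ is c\`adl\`ag, and it vanishes when $X\in K$. After a stopping time $\sigma$, it is the age process of the shifted path with initial age $U_\sigma$. Hence $(U,X)$ is strong Markov.

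By quasi-left-continuity, $T$ is a.s.\ the first time at which $X_t$ or $X_{t-}$ lies in $K$. It follows that $T$, $g$ and $U_t$ agree a.s.\ with Borel functionals of the path, so $h$, $M$ and the transition kernels of $(U,X)$ are Borel. The running extrema used below are universally measurable, which suffices for the strong Markov property.

We use the optional section theorem \citep[IV.84]{DM}. For an optional set $\Gamma$ and $\eps>0$, it gives a stopping time $\sigma$ such that $\sigma\in\Gamma$ whenever $\sigma<\infty$, and $\P(\sigma<\infty)\ge\P(\Gamma\ne\emptyset)-\eps$.

By the \emph{L\'evy case} we mean that $X$ is a real L\'evy process drifting to $+\infty$, that $X$ is not a subordinator, and that $K=(-\infty,0]$. For a subordinator $g$ is a stopping time and there is nothing to predict. We write $\P=\P_0$, $\Pi$ for the L\'evy measure, $\overline X_t=\sup_{s\le t}X_s$ and $I=-\inf_{t\ge0}X_t$. Compound Poisson processes have no drift, and \emph{lattice} means that $X$ lives on $\delta\mathbb Z$ for some $\delta>0$. We need the following standard facts \citep{Be,Sa}.
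\begin{enumerate}
\item[(L1)] Unless $X$ is compound Poisson, the potential measure $\int_0^\infty\P(X_t\in\cdot)\dd t$ has no atoms.
\item[(L2)] In the L\'evy case the support of this measure is a closed semigroup containing numbers of both signs, hence a group. It is therefore $\R$ unless $X$ is lattice.
\item[(L3)] A L\'evy process without positive jumps either has non-increasing paths or enters $(0,\infty)$ immediately.
\item[(L4)] At an independent exponential time $\mathbf e$, the variable $X_{\mathbf e}$ has the law of the sum of independent copies of $\overline X_{\mathbf e}$ and $\inf_{s\le\mathbf e}X_s$.
\item[(L5)] $t^{-1}\P(X_t\in\cdot)\to\Pi$ vaguely on $\R\setminus\{0\}$ as $t\downarrow0$.
\end{enumerate}

\begin{lemma}\label{basic}
In the L\'evy case, \eqref{H} holds if $\E(g^p)<\infty$, and $V_*=\infty$ otherwise. If $\E(g^p)<\infty$ and $\Pi(-\infty,0)<\infty$, then $\int_{(-\infty,0)}M\,\dd\Pi<\infty$.
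\end{lemma}

\begin{proof}
Let $x>0$. Almost surely $X_t<-I+x$ for some rational $t$, and then $\inf_{s\ge t}(X_s-X_t)>-x$. Hence $h(x)\ge\P(I<x)>0$.

As $X$ is not a subordinator, for all $x,y$ there is $t$ with $\P_x(X_t\le y)>0$. This gives $h<1$. Since $M$ is non-increasing, we have $M(x)\ge\E_xM(X_t)\ge\P_x(X_t\le y)M(y)$. So $M$ is finite everywhere or nowhere. In the second case $\E|\tau-g|^p\ge\E M(X_\tau)=\infty$ for every finite $\tau$.

For the last claim we may assume $\Pi(-\infty,0)>0$. If $J$ is the time of the first negative jump, then
\[
M(-1)\ge\E M(X_J-1)\ge\frac{\P(X_{J-}\le1)}{\Pi(-\infty,0)}\int_{(-\infty,0)}M\,\dd\Pi ,
\]
and $\P(X_{J-}\le1)>0$.
\end{proof}

\citet{DoM} give an integral test for $\E(g^p)<\infty$. For spectrally negative processes it reads $\int_{(-\infty,-1)}|y|^{p+1}\Pi(\dd y)<\infty$, which is the moment assumption of \citet{BP24}.

\section{Optimal prediction problem}\label{sec:main}

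Let $c(v)=pv^{p-1}$. For $p\ne1$ this is a homeomorphism of $[0,\infty]$, increasing if $p>1$ and decreasing if $p<1$. Define the cost of lateness and the total cost by
\[
L_t=\int_0^t\I_{\{s>g\}}c(U_s)\dd s,\qquad C_t=L_t+((g-t)^+)^p .
\]
Both are continuous in $t$ and tend to $\infty$. If $u=0$ or $T<\infty$, then $C_t=|t-g|^p$. The prediction problem is thus the case $u=0$ of
\begin{equation}\label{R}
R(u,x)=\inf_{\tau\in\T}\E_{u,x}C_\tau .
\end{equation}
Taking $\tau=0$ shows that $0\le R(u,x)\le M(x)$.

Let $p\ne1$ and let $\alpha:K^c\to[0,\infty]$ be Borel. We associate with $\alpha$ the stopping time
\[
\tau_\alpha=\inf\{t\ge0:X_t\notin K,\ c(U_t)>c(\alpha(X_t))\}.
\]
The inequality means $U_t>\alpha(X_t)$ if $p>1$, and $U_t<\alpha(X_t)$ if $p<1$. Let $\mathcal I_s$ be the set of $r\in[0,s]$ such that $X$ avoids $K$ throughout $[r,s]$. The \emph{reflected age} is
\begin{equation}\label{A}
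A^\alpha_s=\begin{cases}
U_s\wedge\inf_{r\in\mathcal I_s}\{\alpha(X_r)+s-r\},&p>1,\\[2pt]
U_s\vee\sup_{r\in\mathcal I_s}\{\alpha(X_r)+s-r\},&p<1.
\end{cases}
\end{equation}
Finally, set
\[
F_\alpha(u,x)=\E_{u,x}\int_g^\infty c(A_s^\alpha)\dd s,\qquad u\in[0,\infty].
\]
The boundary equation is the following condition, imposed at every $x\notin K$:
\begin{equation}\label{eq}
F_\alpha(\alpha(x),x)=M(x)\ \text{ if }c(\alpha(x))<\infty,\qquad F_\alpha(\alpha(x),x)\le M(x)\ \text{ otherwise.}
\end{equation}
The second case concerns points at which no age triggers $\tau_\alpha$. We call $\alpha$ \emph{admissible} if
\[
\liminf_{t\downarrow0}c(\alpha(X_t))\ge c(\alpha(x))\qquad\P_x\text{-a.s., for every }x\notin K.
\]
This holds, for instance, if $c\circ\alpha$ is lower semicontinuous.

\begin{thm}\label{thmA}
Let $X$ be a Feller process and $K$ a closed set. Let $p>0$, $p\ne1$, and assume \eqref{H}.
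\begin{enumerate}
\item[(i)] Equation \eqref{eq} has exactly one admissible solution $a$.
\item[(ii)] For all $u\ge0$ and $x\in\mathbb S$, the time $\tau_a$ is the largest optimal stopping time in \eqref{R}, and $R(u,x)=F_a(u,x)$.
\item[(iii)] Let $\alpha$ be Borel and $0\le\eps<1$. Suppose that $F_\alpha(\alpha(x),x)\le(1+\eps)M(x)$ on $K^c$, and that $F_\alpha(\alpha(x),x)\ge(1-\eps)M(x)$ wherever $c(\alpha(x))<\infty$. Then
\[
\E_x|\tau_\alpha-g|^p\le\frac{1+\eps}{1-\eps}\,\inf_{\tau\in\T}\E_x|\tau-g|^p,\qquad x\in\mathbb S .
\]
In particular, every Borel solution of \eqref{eq} gives an optimal rule.
\end{enumerate}
\end{thm}

\begin{thm}\label{thmB}
Consider problem \eqref{problem} in the L\'evy case, with $\E(g^p)<\infty$.
\begin{enumerate}
\item[(i)] Let $p>1$. Then $a$ is non-increasing, $0<a<\infty$ and $a(\infty)=0$, so that \eqref{eq} becomes \eqref{intro}. The optimal stopping time is a.s.\ unique and equals
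\[
\tau_D=\inf\{t\ge0:X_t>0,\ U_t\ge a(X_t)\}.
\]
The curve $b(u)=\inf\{x>0:a(x)\le u\}$ is finite and non-increasing on $(0,\infty)$, with $b(0+)=\infty$ and $b(\infty)=0$. Moreover:
\begin{enumerate}
\item[(a)] $b$ is continuous if and only if $X$ is not lattice;
\item[(b)] unless $X$ is compound Poisson, $\tau_D=\inf\{t\ge0:X_t\ge b(U_t)\}$ a.s.;
\item[(c)] $b(u)=0$ for some finite $u$ if and only if $X$ is a subordinator minus an independent compound Poisson subordinator.
\end{enumerate}
\item[(ii)] Let $p=1$ and let $I'$ be an independent copy of $I$. Then $\inf\{t\ge0:X_t>b\}$ is optimal, where $b=\inf\{y\ge0:\P(I+I'\le y)\ge1/2\}$.
\item[(iii)] Let $p<1$ and suppose that $X$ has no positive jumps. Then $b(u)=\inf\{x>0:a(x)>u\}$ is finite and non-decreasing, and $\inf\{t\ge0:X_t>b(U_t)\}$ is optimal.
\item[(iv)] For every $p<1$ there is such a L\'evy process, with two-sided jumps, for which no rule $\inf\{t:X_t\ge\beta(U_t)\}$ or $\inf\{t:X_t>\beta(U_t)\}$ with $\beta$ Borel is optimal.
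\end{enumerate}
\end{thm}

\begin{rem}
Let $p>1$ and suppose that $X$ enters $(0,\infty)$ immediately, as it does in the spectrally negative case. A non-increasing function is then admissible exactly when it is right-continuous. So $a$ is the only non-increasing right-continuous solution of \eqref{intro} on $(0,\infty)$. The price of removing the value function is that \eqref{intro} involves a running infimum, whereas the system of \citet{BP24} uses fixed-time laws of $X$ and of $X$ killed below zero.
\end{rem}

\section{Solution to the optimal stopping problem}\label{sec:solution}

This section proves Theorem \ref{thmA}, whose assumptions are in force. When $p>1$ we also allow negative initial ages, with $c(v)=0$ for $v<0$. They serve only as an integration variable.

Let $C^{\sigma,\upsilon}$ be the cost process of the path shifted by $\sigma$, with initial age $\upsilon$. Then $C_{\sigma+t}=L_\sigma+C_t^{\sigma,U_\sigma}$. The next lemma is the dynamic programming principle, and is proved in the Appendix.

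\begin{lemma}\label{DP}
The function $R$ is Borel, and the infimum in \eqref{R} is attained. Moreover:
\begin{enumerate}
\item[(a)] If $\sigma\le\tau$ are stopping times and $\upsilon$ is a finite $\F_\sigma$-measurable age, then $\E(C^{\sigma,\upsilon}_{\tau-\sigma}\mid\F_\sigma)\ge R(\upsilon,X_\sigma)$ on $\{\sigma<\infty\}$.
\item[(b)] For every finite stopping time $\sigma$,
\[
R(u,x)\le\E_{u,x}[L_\sigma+R(U_\sigma,X_\sigma)].
\]
If $\sigma\le\tau$ with $\tau$ optimal, then equality holds here, and also in (a) for $\upsilon=U_\sigma$.
\end{enumerate}
\end{lemma}

We first study the dependence on the initial age. For $x\notin K$ put
\[
Q(x)=\E_x[R(0,X_T);T<\infty].
\]
Since $T>0$ and $h(x)<1$, we have $Q(x)\le\E_x[(g-T)^p;T<\infty]<M(x)$.

\begin{lemma}\label{age}
Fix $x\notin K$, and let $\tau^u$ be optimal for $R(u,x)$.
\begin{enumerate}
\item[(a)] If $p>1$, then $R(\cdot,x)$ is non-decreasing and locally Lipschitz on $\R$. Also $R(-\infty,x)=Q(x)$, and $R(u,x)<M(x)$ for $u<0$.
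\item[(b)] If $p<1$, then $R(\cdot,x)$ is non-increasing and continuous on $[0,\infty)$, and locally Lipschitz on $(0,\infty)$. Also $R(\infty,x)=Q(x)$.
\end{enumerate}
In both cases, for almost every $u$,
\begin{equation}\label{envelope}
\frac{\partial R}{\partial u}(u,x)=\E_x\Big[\int_0^{\tau^u}c'(u+s)\dd s;\,T=\infty\Big].
\end{equation}
\end{lemma}

\begin{proof}
For fixed $\tau$,
\begin{equation}\label{split}
\E_{u,x}C_\tau=\E_x\Big[\int_0^\tau c(u+s)\dd s;\,T=\infty\Big]+\E_x[|\tau-g|^p;T<\infty].
\end{equation}
This gives the monotonicity. If \eqref{split} is finite, its derivative in $u$ is $\E_x[c(u+\tau)-c(u);T=\infty]$, where $u>0$ if $p<1$. Since $R\le M$, the moments $\E_x[(\tau^u)^p;T=\infty]$ are locally bounded in $u$. The local Lipschitz property follows. For $p<1$ we also have $0\le R(0,x)-R(u,x)\le u^p$. The function $v\mapsto\E_{v,x}C_{\tau^u}-R(v,x)$ is non-negative and vanishes at $u$. This proves \eqref{envelope} wherever $R(\cdot,x)$ is differentiable.

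On $\{T<\infty\}$ we have $|\tau-g|\ge|\tau\vee T-g|$. So Lemma \ref{DP}(a) with $\sigma=T$ gives $R(u,x)\ge Q(x)$. Lemma \ref{DP}(b) with $\sigma=T\wedge n$ gives
\[
R(u,x)\le\int_0^nc(u+s)\dd s+Q(x)+\E_x[((g-n)^+)^p].
\]
Let $u\to-\infty$ if $p>1$, or $u\to\infty$ if $p<1$, and then let $n\to\infty$. This identifies the limit as $Q(x)$.

Finally, if $p>1$ and $u<0$, then $\tau=T\wedge|u|$ is positive and has $L_\tau=0$. Hence $R(u,x)\le\E_x[((g-\tau)^+)^p]<M(x)$.
\end{proof}

For $x\notin K$ define
\begin{equation}\label{defa}
a(x)=\begin{cases}\inf\{u:R(u,x)=M(x)\},&p>1,\\ \sup\{u\ge0:R(u,x)=M(x)\},&p<1.\end{cases}
\end{equation}
By Lemma \ref{age}, $a$ is Borel with values in $[0,\infty]$, and it is finite if $p<1$. Whenever $c(a(x))<\infty$, the age $a(x)$ is finite and $R(a(x),x)=M(x)$.

\begin{lemma}\label{sandwich}
Every optimal $\tau$ in \eqref{R} satisfies $R(U_\tau,X_\tau)=M(X_\tau)$ and $\tau\le\tau_a$ a.s. The function $a$ is admissible.
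\end{lemma}

\begin{proof}
The first assertion is the equality case of Lemma \ref{DP} with $\sigma=\tau$.

Suppose that $\P_{u,x}(\tau_a<\tau)>0$. By the section theorem there is a stopping time $\sigma\le\tau$ such that $B=\{\sigma<\tau\}$ has positive probability, and $X_\sigma\notin K$ and $c(a(X_\sigma))<c(U_\sigma)$ on $B$. Take $\upsilon=a(X_\sigma)$ on $B$. Replacing the age $U_\sigma$ by $\upsilon$ strictly lowers the cost of $\tau-\sigma$ if the shifted path avoids $K$, and does not change it otherwise. Since $h(X_\sigma)>0$, on $B$ we obtain the contradiction
\[
M(X_\sigma)=R(\upsilon,X_\sigma)\le\E(C^{\sigma,\upsilon}_{\tau-\sigma}\mid\F_\sigma)<\E(C^{\sigma,U_\sigma}_{\tau-\sigma}\mid\F_\sigma)=R(U_\sigma,X_\sigma)\le M(X_\sigma).
\]

By Blumenthal's law, $\liminf_{t\downarrow0}c(a(X_t))$ is $\P_x$-a.s.\ constant. If this constant is less than $c(a(x))$, choose $u\in(0,\infty)$ with $c(u)$ strictly between the two. Then $\tau_a=0$ under $\P_{u,x}$, so $\tau=0$ is optimal and $R(u,x)=M(x)$. This contradicts $c(u)<c(a(x))$.
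\end{proof}

We can now compute the contribution of the first excursion.

\begin{lemma}\label{one}
For $x\notin K$ and $u\ge0$,
\[
R(u,x)=Q(x)+\E_{u,x}\Big[\int_0^\infty c(A^a_s)\dd s;\,T=\infty\Big].
\]
\end{lemma}

\begin{proof}
Let $p>1$. On $\{T=\infty\}$ put $\xi_s=\inf_{r\le s}\{a(X_r)-r\}$, so that $A_s^a=s+(u\wedge\xi_s)$. For each $v$, Lemma \ref{sandwich} gives, a.s.\ on this event and for all $s$,
\[
\I_{\{v<\xi_s\}}\le\I_{\{s<\tau^v\}}\le\I_{\{v\le\xi_s\}}.
\]
Insert these bounds in \eqref{envelope} and integrate over $v\in(-\infty,u)$. By Tonelli's theorem both bounds give the claimed formula, because
\[
\int_{-\infty}^uc'(v+s)\I_{\{v<\xi_s\}}\dd v=c(s+(u\wedge\xi_s)).
\]

For $p<1$ put $\xi_s=\sup_{r\le s}\{a(X_r)-r\}$. Then $\I_{\{v>\xi_s\}}\le\I_{\{s<\tau^v\}}\le\I_{\{v\ge\xi_s\}}$. For $u>0$ we integrate over $(u,\infty)$ and use
\[
\int_u^\infty|c'(v+s)|\I_{\{v>\xi_s\}}\dd v=c(s+(u\vee\xi_s)).
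\]
The case $u=0$ follows by continuity of $R(\cdot,x)$ and monotone convergence.
\end{proof}

The next two proofs use the following notation. Given $\alpha$, let $A_s^{\alpha,t}$ be defined by \eqref{A} with $r$ restricted to $\mathcal I_s\cap[t,\infty)$. In particular $A^{\alpha,t}_s=U_s$ for $s<t$. Put
\[
Z_t=\int_g^\infty c(A_s^{\alpha,t})\dd s .
\]
For both ranges of $p$, the integrand is non-decreasing in $t$. We have $\E_{u,x}Z_0=F_\alpha(u,x)$, and for finite stopping times $\sigma$,
\begin{equation}\label{markov}
\E(Z_\sigma-L_\sigma\mid\F_\sigma)=F_\alpha(U_\sigma,X_\sigma),\qquad\E(C_\sigma-L_\sigma\mid\F_\sigma)=M(X_\sigma).
\end{equation}
For a path started in $K$ and $\delta>0$, let $\zeta=\inf\{t:U_t\vee d(X_t,K)\ge\delta\}$. Then $\zeta\le g+\delta$ and, by right-continuity, $X_\zeta\notin K$. Also
\begin{equation}\label{zeta}
L_\zeta\le\delta^p\,\I_B,\qquad\text{where }B=\{X_t\notin K\text{ for all }t\ge\zeta\}.
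\end{equation}
The indicator matters: it ensures that only the final excursion contributes an error in the next proof.

\begin{lemma}\label{all}
We have $R(u,x)=F_a(u,x)$ for all $u\ge0$ and $x\in\mathbb S$, and $a$ solves \eqref{eq}.
\end{lemma}

\begin{proof}
Let $x\in K$. For any $\tau$ we have $C_\tau\ge C_{\tau\vee\zeta}-L_\zeta$. Hence Lemma \ref{DP} and \eqref{zeta} give
\[
0\le R(0,x)-\E_xR(U_\zeta,X_\zeta)\le\delta^p\,\P_x(B).
\]
Let $T_1$ be the first visit to $K$ after $\zeta$. Applying Lemma \ref{one} at time $\zeta$, we get
\begin{equation}\label{cycle}
0\le R(0,x)-\E_x[Z_\zeta-L_\zeta;T_1=\infty]-\E_x[R(0,X_{T_1});T_1<\infty]\le\delta^p\,\P_x(T_1=\infty).
\end{equation}

Restarting at $T_1$ and repeating gives times $\zeta=\zeta_1<T_1<\zeta_2<T_2<\cdots$. In each cycle the c\`adl\`ag process $U\vee d(X,K)$ moves from $0$ to $[\delta,\infty)$, and every finite $T_k$ is at most $g$. So only finitely many of these times are finite. Let $\zeta^*$ be the last finite $\zeta_k$.

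Iterate \eqref{cycle}. The events $\{T_{k-1}<\infty=T_k\}$ are disjoint, so the errors add up to at most $\delta^p$. The remainder satisfies
\[
\E_x[R(0,X_{T_k});T_k<\infty]\le\E_x[g^p;T_k<\infty]\longrightarrow0.
\]
Since $0\le L_{\zeta^*}\le\delta^p$, we conclude that $|R(0,x)-\E_xZ_{\zeta^*}|\le\delta^p$.

Now $\zeta^*=\inf\{t\ge g:U_t\vee d(X_t,K)\ge\delta\}$. As $\delta\downarrow0$ it decreases to $g$, and it eventually equals $g$ if $X_g\notin K$. Thus $\mathcal I_s\cap[\zeta^*,\infty)$ increases to $\mathcal I_s$ for each $s>g$. Dominated convergence gives $R(0,x)=\E_xZ_0=F_a(0,x)$.

For $x\notin K$, the identity $R=F_a$ now follows from Lemma \ref{one} and the strong Markov property at $T$. Equation \eqref{eq} follows from the observation after \eqref{defa} and from $R\le M$, using monotone convergence if $a(x)=\infty$.
\end{proof}

The converse is a verification lemma which needs no regularity of $\alpha$.

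\begin{lemma}\label{verify}
Under the assumptions of Theorem \ref{thmA}(iii), for all $u\ge0$ and $x\in\mathbb S$,
\[
(1-\eps)\,\E_{u,x}C_{\tau_\alpha}\le F_\alpha(u,x)\le(1+\eps)R(u,x).
\]
\end{lemma}

\begin{proof}
Let $x\notin K$. The initial age affects $Z_0$ only on $\{T=\infty\}$, and there $0\in\mathcal I_s$ for all $s$. Therefore
\begin{equation}\label{cap}
F_\alpha(u,x)\le F_\alpha(\alpha(x),x),\quad\text{with equality if }c(u)\ge c(\alpha(x)).
\end{equation}
So $F_\alpha(u,x)\le(1+\eps)M(x)$ for $x\notin K$. For $x\in K$, \eqref{markov} and \eqref{zeta} give
\[
F_\alpha(0,x)\le\E_xZ_\zeta\le\delta^p+(1+\eps)\E_xM(X_\zeta)\le\delta^p+(1+\eps)M(x).
\]
Letting $\delta\downarrow0$, we see that $F_\alpha\le(1+\eps)M$ everywhere. Hence, for every finite stopping time $\sigma$,
\begin{equation}\label{dual}
F_\alpha(u,x)\le\E_{u,x}Z_\sigma\le(1+\eps)\E_{u,x}C_\sigma .
\end{equation}
This proves the upper bound.

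Let $\Gamma=\{t:X_t\notin K,\ c(U_t)>c(\alpha(X_t))\}$ and $\tau=\tau_\alpha=\inf\Gamma$. If $r\in\mathcal I_s\setminus\Gamma$, then
\[
c(\alpha(X_r)+s-r)\ge c(U_r+s-r)=c(U_s),
\]
so such an $r$ has no effect in \eqref{A}. Consequently $Z_0=Z_\tau\ge L_\tau$. Thus $L_\tau$ is integrable, which implies $\E_{u,x}\tau^p<\infty$. By \eqref{dual}, $Z_{\tau+1}$ is integrable.

The section theorem provides stopping times $\sigma_n\in[\tau,\tau+1/n]$, equal to $\tau$ when $\tau\in\Gamma$, such that $\P_{u,x}(\sigma_n\notin\Gamma)\le2^{-n}$. Since times outside $\Gamma$ have no effect, $Z_{\sigma_n}\to Z_0$, and the convergence is dominated by $Z_{\tau+1}$. On $\{\sigma_n\in\Gamma\}$ we have $F_\alpha(U_{\sigma_n},X_{\sigma_n})\ge(1-\eps)M(X_{\sigma_n})$ by \eqref{cap}. So \eqref{markov} gives
\[
(1-\eps)\,\E_{u,x}[C_{\sigma_n};\sigma_n\in\Gamma]\le\E_{u,x}Z_{\sigma_n}\longrightarrow F_\alpha(u,x).
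\]
Fatou's lemma yields the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Lemmas \ref{sandwich}, \ref{all} and \ref{verify} give everything except uniqueness. Let $\alpha$ be an admissible solution of \eqref{eq}. Then $R=F_\alpha$ by Lemma \ref{verify} with $\eps=0$. Fix $x\notin K$ and $u\in(0,\infty)$.

If $c(u)\ge c(\alpha(x))$, then $R(u,x)=M(x)$ by \eqref{cap}. Otherwise choose $v$ with $c(u)<c(v)<c(\alpha(x))$. By admissibility, for all small $s$ the reflected ages started from $u$ and $v$ are $u+s$ and $v+s$. Since $h(x)>0$, it follows that $R(u,x)=F_\alpha(u,x)<F_\alpha(v,x)\le M(x)$. Comparing with \eqref{defa}, we obtain $\alpha(x)=a(x)$.
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec:levy}

We are now in the L\'evy case. Put $V(u,x)=R(u,x)-M(x)$, so that $-M\le V\le0$. For $u\ge0$, let $\gamma^{u,x}=\sup\{t\ge0:x+X_t\le0\}$, with the value $-u$ if this set is empty. Then $\gamma^{u,x}$ is non-increasing in $u$ and in $x$, and
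\begin{equation}\label{couple}
V(u,x)=\inf_{\tau\in\T}\E\big[|\tau-\gamma^{u,x}|^p-|\gamma^{u,x}|^p\big].
\end{equation}
As in \citet{Ur} and \citet{BP24}, we can differentiate $C$ and condition on $\F_s$. This gives $\E_{u,x}(C_\sigma-C_0)=\E_{u,x}\int_0^\sigma G(U_s,X_s)\dd s$, where
\[
G(u,x)=c(u)h(x)-m(x),\qquad m(x)=\E_x[c(g);g>0],
\]
and the first term of $G$ is zero for $x\le0$. So Lemma \ref{DP}(b) reads
\begin{equation}\label{DPV}
V(u,x)\le\E_{u,x}\Big[\int_0^\sigma G(U_s,X_s)\dd s+V(U_\sigma,X_\sigma)\Big],
\end{equation}
with equality if $\sigma$ does not exceed an optimal time. The letter $k$ denotes a positive constant that may change from line to line.

\subsection{The case $p>1$}

\begin{lemma}\label{mono}
The function $V$ is non-decreasing in each argument, and $V(0,x)<0$ for all $x$. The function $a$ is non-increasing, $0<a<\infty$ and $a(\infty)=0$.
\end{lemma}

\begin{proof}
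By convexity, $\gamma\mapsto|t-\gamma|^p-|\gamma|^p$ is non-increasing for $t\ge0$. So \eqref{couple} gives the monotonicity of $V$, and hence that of $a$. The derivative of $t\mapsto\E|t-\gamma^{u,x}|^p$ at zero is $G(u,x)$, which is negative for small $u$. Thus $V(0,x)<0$ and $a>0$.

The other two properties come from \eqref{eq}. If $a(y)=\infty$ and $0<x<y$, then under $\P_{a(x),x}$ we have $A^a_s=\infty$ for small $s$. If $a(\infty)=\delta>0$, then $A_s^a\ge\delta$ for $s>g+\delta$. In either case $F_a(a(x),x)=\infty$, contrary to \eqref{eq}.
\end{proof}

The finiteness, monotonicity and limits of $b$ follow at once. Note also that $b(0)=\infty$.

\begin{lemma}\label{cont}
If $X$ is not lattice, then $a$ is strictly decreasing and $b$ is continuous. If $X$ is lattice, then $b$ is discontinuous.
\end{lemma}

\begin{proof}
If $X$ lives on $\delta\mathbb Z$, then \eqref{couple} shows that $a$ is constant on each interval $(j\delta,(j+1)\delta]$. So the non-constant function $b$ takes its values in $\delta\mathbb Z$.

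Let $X$ be non-lattice. Suppose that $a$ equals a constant $v$ on an open interval containing points $x<y$. For $0<\eps\le v/2$, let $\sigma_\eps$ be the rule $\tau_a$ for the process $y+X$ with initial age $v-\eps$. It is optimal, so it lies in $L^p$. By right-continuity of $X$, almost surely $\sigma_\eps=\eps$ for all small $\eps$. Put $\varrho(z)=p\operatorname{sgn}(z)|z|^{p-1}$ and
\[
J_\eps(u,z)=\E\int_0^{\sigma_\eps}\varrho(s-\gamma^{u,z})\dd s .
\]
By \eqref{couple},
\begin{equation}\label{contra}
J_\eps(v-\eps,y)=V(v-\eps,y)\le0=V(v,x)\le J_\eps(v,x).
\end{equation}

We first change the age. Let $B$ be the event that $x+X$ stays positive. On $B$ the process $y+X$ also stays positive, so $\sigma_\eps\le\sigma_{v/2}$. Moreover $c(v+s)-c(v-\eps+s)\le k\eps\,c(v/2+s)$ for all $s\ge0$. By dominated convergence,
\[
J_\eps(v,x)-J_\eps(v-\eps,x)\le k\eps\,\E\Big[\int_0^{\sigma_\eps}c(v/2+s)\dd s;B\Big]=o(\eps).
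\]

We next change the level. The difference of the integrands is non-negative, so Fatou's lemma gives
\[
\liminf_{\eps\downarrow0}\frac{J_\eps(v-\eps,y)-J_\eps(v-\eps,x)}{\eps}\ge\E[\varrho(-\gamma^{v,y})-\varrho(-\gamma^{v,x})].
\]
The variable $\inf_{s\ge t}X_s$ is $X_t$ minus an independent copy of $I$. By (L2), for some $t>0$ it lies in $(-y,-x)$ with positive probability. On that event $\gamma^{v,y}\le t<\gamma^{v,x}$, so the last expectation is positive.

Together the two estimates give $J_\eps(v,x)<J_\eps(v-\eps,y)$ for small $\eps$, contradicting \eqref{contra}. Hence $a$ is strictly decreasing, and its generalised inverse $b$ is continuous.
\end{proof}

\begin{lemma}
Under $\P$, every optimal stopping time equals $\tau_D$ a.s., and assertion (b) holds.
\end{lemma}

\begin{proof}
By Lemmas \ref{sandwich} and \ref{mono}, every optimal $\tau$ satisfies $\tau_D\le\tau\le\tau_a$. If $X$ is compound Poisson, it is constant for a while after $\tau_D$ and the age increases. So $\tau_a=\tau_D$ in that case.

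Otherwise $X$ is not lattice. Put
\[
\tau'=\inf\{t:X_t\ge b(U_t)\},\qquad\tau''=\inf\{t:X_t>b(U_t)\}.
\]
Since $a$ is strictly decreasing, $\tau'\le\tau_D\le\tau_a\le\tau''$. It remains to show that $\tau'=\tau''$ a.s.

Suppose that $X$ enters $(0,\infty)$ immediately. By continuity of $b$ we have $X_{\tau'}\ge b(U_{\tau'})$. This forces $U_{\tau'}>0$, and hence $X_{\tau'}>0$. Just after $\tau'$ the age increases, and by the strong Markov property $X$ immediately exceeds $X_{\tau'}$. So $\tau''=\tau'$.

Suppose instead that $\P(\overline X_t>0)\to0$ as $t\downarrow0$. For $x\le0$, let $\tau'(x)\le\tau''(x)$ be the two times for the process $x+X$. If $x<y\le0$, then $y+X$ has both a higher position and an age at least as large, so $\tau''(y)\le\tau'(x)$. The intervals $(\tau'(x),\tau''(x))$ are therefore disjoint, and
\[
\sum_{x\le0}\E\big[e^{-\tau'(x)}-e^{-\tau''(x)}\big]\le1.
\]
Thus $N=\{x\le0:\P(\tau'(x)<\tau''(x))>0\}$ is countable. By (L1), $\P(X_t\in N)=0$ for almost every $t$. For such $t$, the Markov property on $\{\overline X_t\le0\}$ gives $\P(\tau'<\tau'')\le\P(\overline X_t>0)$. Now let $t\downarrow0$.
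\end{proof}

\begin{lemma}
Assertion (c) holds.
\end{lemma}

\begin{proof}
Note that $b(u)=0$ if and only if $V(u,x)=0$ for all $x>0$. Suppose that this holds. Then \eqref{DPV} with $\sigma=t\wedge T$ gives
\[
0\le(u+t)^p-u^p+V(0,0)\,\P_x(T\le t).
\]
Since $V(0,0)<0$, letting $x\downarrow0$ yields $\P(\inf_{s\le t}X_s<0)=O(t)$ as $t\downarrow0$. By (L5), $\Pi(-\infty,0)<\infty$. The process obtained by deleting the negative jumps agrees with $X$ for a positive time, so it does not enter $(-\infty,0)$ immediately. By (L3) it is a subordinator.

Conversely, let $X$ have the stated form and let $J$ be the time of its first negative jump. With positive probability $X$ exceeds $1$ before $J$. Hence $h(0+)>0$. Let $\tau$ be optimal for $(u,x)$, where $x>0$, and put $\sigma=\tau\wedge J$. Before $\sigma$ we have $G(U_s,X_s)\ge c(u)h(0+)-m(0)$. By Lemma \ref{sandwich},
\[
V(U_\sigma,X_\sigma)\ge-M(X_J-X_{J-})\I_{\{J\le\tau\}}.
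\]
Equality in \eqref{DPV} and the compensation formula give
\[
V(u,x)\ge\Big(c(u)h(0+)-m(0)-\int_{(-\infty,0)}M\,\dd\Pi\Big)\E_{u,x}\sigma .
\]
The integral is finite by Lemma \ref{basic}. So $V(u,\cdot)=0$ on $(0,\infty)$ for large $u$.
\end{proof}

\subsection{The case $p=1$}

Only stopping times of finite mean need to be considered. For these, $\E|\tau-g|=\E g+\E\int_0^\tau G(X_s)\dd s$, where $G=2h-1$ and $h(x)=\P(I<x)$.

Let $I_q=-\inf_{s\le\mathbf e_q}X_s$, with $\mathbf e_q$ an independent exponential time of rate $q$, and put $G_q(y)=\E G(y-I_q)$. This function is non-decreasing in $y$. As $X$ drifts to infinity, $\P(I_q\neq I)\to0$ as $q\downarrow0$. Hence $G_q(y)\downarrow2\P(I+I'<y)-1$. In particular, $G_q\ge0$ on $(b,\infty)$ and $G_q(b)^+\to0$.

By (L4) and the strong Markov property,
\[
\E\int_\tau^\infty e^{-qs}G(X_s)\dd s=\E\int_\tau^\infty e^{-qs}G_q\Big(\sup_{\tau\le r\le s}X_r\Big)\dd s\le\E\int_0^\infty e^{-qs}G_q(\overline X_s)^+\dd s .
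\]
For $\tau_*=\inf\{t:X_t>b\}$ the gap in this inequality is at most $G_q(b)^+\E\tau_*$, and $\E\tau_*\le M(-b)<\infty$. Therefore
\[
\E\int_0^{\tau_*}e^{-qs}G(X_s)\dd s\le\E\int_0^{\tau}e^{-qs}G(X_s)\dd s+G_q(b)^+\E\tau_* .
\]
Letting $q\downarrow0$ proves (ii).

\subsection{The case $p<1$ without positive jumps}

The function $b$ in (iii) is non-decreasing by definition. If $b(u)=\infty$, then $a\le u$ everywhere, so $A^a_s\le u+s$ under $\P$. This gives $F_a(0,0)=\infty$, which is impossible. Let $\tau''=\inf\{t:X_t>b(U_t)\}$. We show that $\tau''=\tau_a$ a.s.

If $X_t>b(U_t)$, there is $y\in(0,X_t)$ with $a(y)>U_t$. Having no positive jumps, $X$ took the value $y$ at an earlier time $r$ of the current excursion. Then $U_r<U_t<a(X_r)$. So $\tau_a\le\tau''$.

Suppose that $\P(\tau_a<\tau'')>0$. The section theorem gives a stopping time $\sigma$ such that, with positive probability, $\sigma<\tau''$, $X_\sigma>0$ and $U_\sigma<a(X_\sigma)$. By (L3), on this event there are times $t\downarrow\sigma$ with $X_t>X_\sigma$ and $U_t<a(X_\sigma)$. At these times $b(U_t)\le X_\sigma<X_t$. Hence $\tau''\le\sigma$, a contradiction. This proves (iii).

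\subsection{The case $p<1$ with two-sided jumps}

When $p<1$, a visit to $(-\infty,0]$ resets the age and makes waiting more expensive. An atom of $\Pi$ at $-n$ can therefore make waiting less attractive just below level $n$ than just above it. We use this effect to prove (iv).

Choose an even integer $q\ge4$ with
\begin{equation}\label{q}
\Big(\frac q2-1\Big)\frac{2-p}{1-p}>q+2 .
\end{equation}
This is possible because $(2-p)/(1-p)>2$. Let $Y$ and $Y'$ be independent compound Poisson subordinators, with L\'evy measures $e^{-y}\dd y+\sum_{n\ge1}n^{-q-2}\delta_n$ and $e^{-y}\dd y$ respectively. Put
\[
X_t=t-Y_{\rho t}+\theta Y'_t ,
\]
where $\rho>0$ and $\theta>0$ is large enough that $\E X_1>0$. Let $\lambda=\Pi(\R)<\infty$. The Appendix shows that
\begin{equation}\label{tail}
M(x)\le kx^{1-q/2},\qquad x\ge1 .
\end{equation}
By the proof of Lemma \ref{basic}, $M$ is then finite everywhere.

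\medskip\noindent\emph{Step 1: $\rho$ and $\theta$ can be chosen so that $V(0,0)<0$.}
Let $J$ be the first jump time of $Y'$, and let $g_\rho=\sup\{t<J:t-Y_{\rho t}\le0\}$. For fixed $\rho$, almost surely $g=g_\rho$ for all large $\theta$. Also, almost surely $g_\rho=J$ for all large $\rho$. Since $\big||J-g|^p-g^p\big|\le J^p$, we get
\[
\lim_{\rho\to\infty}\lim_{\theta\to\infty}\E[|J-g|^p-g^p]=-\E J^p<0 .
\]
We fix $\rho$ and $\theta$ accordingly.

\medskip\noindent\emph{Step 2: continuity of $V$, and its jump at level zero.}
For fixed $x$, almost surely no jump of $x+X$ lands at $0$, by (L1) and the compensation formula. Between jumps the path has slope one. So it is strictly negative just before $\gamma^{0,x}$ if $\gamma^{0,x}>0$. It is also bounded away from zero on $[t,\infty)$ for each $t>\gamma^{0,x}$. It follows that $\gamma^{u,\cdot}$ is a.s.\ continuous at each fixed $x\ne0$, and also at $x=0$ if $u=0$.

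By \eqref{couple} and subadditivity of $t\mapsto t^p$,
\[
|V(u,x)-V(u',x')|\le2\,\E|\gamma^{u,x}-\gamma^{u',x'}|^p .
\]
Hence $V$ is continuous off the line $x=0$, and $V(0,\cdot)$ is continuous on $\R$. Moreover, $V$ is continuous in $u$ uniformly in $x$. The limits $V(u,0\pm)$ exist by monotonicity of $\gamma^{u,\cdot}$, and $V(u,0-)=V(0,0)$. The functions $h$ and $m$ are continuous on $(0,\infty)$; for $m$, uniform integrability follows from $\P_x(0<g\le t)\le\lambda t$.

Let $\tau$ be optimal for $(0,0)$. By Step 1 and Blumenthal's law, $\tau>0$ a.s. Also $\P(g=0)\ge e^{-\lambda}h(1)>0$. Use $\tau$ in \eqref{couple} at $(1,x)$ and let $x\downarrow0$. As $V$ is non-increasing in $u$, we obtain
\begin{equation}\label{gap}
V(0,0)-V(u,0+)\ge\kappa:=\E[1+\tau^p-(1+\tau)^p;g=0]>0,\qquad u\ge1 .
\end{equation}

\medskip\noindent\emph{Step 3: $a$ is not non-decreasing.}
Suppose that it is, and put $u_n=a(n)<\infty$. Start from $(0,n-1)$, and consider the event that $T=\infty$ and there is no jump in $[0,1]$. On this event $A^a_s\le u_n+1$ for $s\le1$. Thus
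\[
M(n-1)\ge F_a(0,n-1)\ge e^{-\lambda}h(n)\,c(u_n+1).
\]
By \eqref{tail}, $u_n\to\infty$, and for large $n$,
\begin{equation}\label{un}
1/u_n\le k\,M(n-1)^{1/(1-p)}.
\end{equation}

For $u,x>0$ put $\Lambda(u,x)=G(u,x)+\int V(u,x+y)\Pi(\dd y)$. Apply \eqref{DPV} at the minimum of $t$ and the first jump time. This gives
\begin{equation}\label{firstjump}
V(u,x)\le\int_0^te^{-\lambda s}\Lambda(u+s,x+s)\dd s+e^{-\lambda t}V(u+t,x+t).
\end{equation}
Since $\tau_a$ is optimal, equality holds if $u+s\ge a(x+s)$ for all $s<t$.

Fix a large $n$. By Step 2, Lemma \ref{basic} and dominated convergence, $\Lambda(u,x)$ has limits $\Lambda^\pm$ as $u\to u_n$ and $x\to n\pm$. Only the atom at $-n$ contributes to their difference, so \eqref{gap} gives $\Lambda^--\Lambda^+\ge\kappa\rho n^{-q-2}$. Since $V(u_n,n)=0$ and $V\le0$, \eqref{firstjump} gives $\Lambda^+\ge0$. Hence
\[
\Lambda^-\ge\kappa\rho n^{-q-2}.
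\]

Next, $c(u_n+s)\le(1+t/u_n)\,c(u_n+t+s)$ for $s,t\ge0$. By \eqref{split}, $M(n)=R(u_n,n)\le(1+t/u_n)R(u_n+t,n)$. Therefore $V(u_n+t,n)\ge-tM(n)/u_n$. Because $a$ is assumed non-decreasing, \eqref{firstjump} is an equality at $(u_n,n-t)$. So, as $t\downarrow0$,
\[
0\ge V(u_n,n-t)\ge t\Lambda^-+o(t)-tM(n)/u_n .
\]
With \eqref{un} and \eqref{tail}, this yields
\[
\kappa\rho n^{-q-2}\le M(n)/u_n\le k\,n^{-(q/2-1)(2-p)/(1-p)}
\]
for all large $n$, contradicting \eqref{q}.

\medskip\noindent\emph{Step 4: no curve-crossing rule is optimal.}
By Step 3 there are $0<x_1<x_2$ and $v$ with $a(x_2)<v<a(x_1)$. By Steps 1 and 2 we can choose $\eta>0$ with $2\eta<x_1$ and $v+2\eta<a(x_1)$, such that $V<0$ on
\[
\big([0,\infty)\times[0,\eta]\big)\cup\big([v,v+2\eta]\times[x_2-\eta,x_2+\eta]\big).
\]
Let $B$ be the set of paths with a jump time $S\in(v,v+\eta)$ such that $0<X<\eta$ on $(0,S)$, $X_S\in(x_1-\eta,x_1)$, and there is no jump in $(S,v+2\eta]$. The absolutely continuous part of $\Pi$ has a positive density on both half-lines, so $\P(B)>0$. On $B$, let $\Theta$ be the map that increases the jump at $S$ by $x_2-x_1$. Positive jumps have a positive density, so the image of $\P(\cdot\cap B)$ under $\Theta$ is absolutely continuous with respect to $\P$.

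Let $\tau$ be optimal. A path $\omega\in B$ reaches $x_1$ before time $S+\eta$, at an age less than $a(x_1)$. Along $\Theta\omega$ we have $V(U_t,X_t)<0$ for all $t\le S+\eta$. By Lemma \ref{sandwich},
\[
\tau(\omega)<S+\eta<\tau(\Theta\omega)\qquad\text{for almost every }\omega\in B.
\]
However, up to time $S+\eta$ the two paths have the same age, and $\Theta\omega\ge\omega$. Any rule as in (iv) that stops $\omega$ before $S+\eta$ also stops $\Theta\omega$ before $S+\eta$. So no such rule is optimal, and Theorem \ref{thmB} is proved.

\section{Examples}\label{sec:examples}

\subsection{Spectrally negative processes with a Gaussian part}

Let $p>1$ and let $X$ be spectrally negative, with $\mu=\E X_1>0$ and $\E(g^p)<\infty$. Write $W^{(q)}$ for its scale functions, $W=W^{(0)}$, and $\tau_y^+$ for the first passage time above $y$. We recall from \citet[Chapter 8]{Ky} that, for $0<x\le y$,
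\[
h(x)=\mu W(x),\qquad\E_x[e^{-q\tau_y^+};\tau_y^+<T]=\frac{W^{(q)}(x)}{W^{(q)}(y)},\qquad W^{(q)}=\sum_{j\ge0}q^jW^{*(j+1)}.
\]
If the Gaussian coefficient $\sigma$ is positive, then $W(x)\sim2x/\sigma^2$ as $x\downarrow0$.

A path started below zero reaches $0$ no later than $g$, so $F_a(0,z)=V_*$ for $z\le0$. Equation \eqref{intro} therefore becomes
\begin{equation}\label{SN}
\E_{a(x),x}\Big[\int_0^\infty c(A_s^a)\dd s;T=\infty\Big]=M(x)-(1-\mu W(x))V_* .
\end{equation}
It yields the exact decay of the boundary. The result covers both examples computed numerically in \citet{BP24}.

\begin{prop}
If $\sigma>0$, then
\[
b(u)\sim\Big(\frac{3\sigma^4\,(\E(g^p)-V_*)}{4p\mu}\Big)^{1/3}u^{-(p-1)/3},\qquad u\to\infty .
\]
\end{prop}

\begin{proof}
Put $\Delta=M(0)-V_*$, which is positive by Lemma \ref{mono}. Since $(1-h(x))M(0)\le M(x)\le M(0)$, the right-hand side of \eqref{SN} tends to $\Delta$ as $x\downarrow0$.

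On the left-hand side, times after $\tau_1^+$ contribute at most $\P_x(\tau_1^+<T)M(1)$, which tends to zero. The process spends zero time at its supremum, so a.s.\ it does not jump from there, and $\overline X_s$ is attained. Hence $a(\overline X_s)\le A_s^a\le a(\overline X_s)+s$ on $\{T=\infty\}$. For each $\eps>0$ we have $c(v+s)\le(1+\eps)c(v)+k_\eps c(s)$. Also $\E_x[(\tau_1^+)^p;T=\infty]\to0$, because $\E[(\tau_1^+)^p]\le M(-1)$ and $h(0+)=0$. It follows that
\[
\E_x\Big[\int_0^{\tau_1^+}c(a(\overline X_s))\dd s;T=\infty\Big]\longrightarrow\Delta .
\]

Let $f=W^{*2}/W$, so that $f(x)\sim x^2/(3\sigma^2)$. Differentiating the exit identity at $q=0$ and multiplying by $h(y)$ gives $\E_x[\tau_y^+;T=\infty]=\mu W(x)(f(y)-f(x))$. The last limit thus says that
\[
\int_x^1c(a(y))\,\dd f(y)\sim\frac{\sigma^2\Delta}{2\mu x}.
\]
For $r>1$, the $\dd f$-average of $c\circ a$ over $[x,rx]$ is therefore asymptotic to $3\sigma^4\Delta/(2\mu r(r+1)x^3)$. This average lies between $c(a(rx))$ and $c(a(x))$. Letting $r\downarrow1$ gives $p\,a(x)^{p-1}\sim3\sigma^4\Delta/(4\mu x^3)$, and we invert this relation.
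\end{proof}

\subsection{Several lines of business}

Let $X=(X^1,\dots,X^n)$ have independent coordinates, each satisfying the assumptions of Theorem \ref{thmB}. Let $K$ be the complement of $(0,\infty)^n$. Then $g$ is the time after which all $n$ surpluses stay positive. With the obvious notation, $h(x)=\prod_ih_i(x_i)$ and $M(x)\le\sum_iM_i(x_i)$, so \eqref{H} holds. For every $p\ne1$, Theorem \ref{thmA} shows that the optimal predictor needs only the current position and one age, the time since some coordinate was last non-positive. Its boundary is the unique admissible solution of \eqref{eq}.

\appendix
\section{Technical proofs}

\begin{proof}[Proof of Lemma \ref{DP}]
Let $R_n(u,x)$ be the infimum in \eqref{R} over stopping times with values in $\{j2^{-n}:0\le j\le n2^n\}$. This is a finite-horizon problem for the Markov chain $(U,X)_{j2^{-n}}$, with running cost $(u,x)\mapsto\E_{u,x}L_{2^{-n}}$ and stopping cost $M$. By backward induction, $R_n$ is Borel and is attained by a Borel Markov rule. The same induction applies conditionally on $\F_\sigma$ to the chain started from $(\upsilon,X_\sigma)$, in the filtration $(\F_{\sigma+j2^{-n}})_j$.

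Given $\tau\ge\sigma$, let $t_n=n\wedge2^{-n}\lceil2^n(\tau-\sigma)\rceil$. This is a stopping time for that filtration, so
\[
\E(C_{t_n}^{\sigma,\upsilon}\mid\F_\sigma)\ge R_n(\upsilon,X_\sigma)\ge R(\upsilon,X_\sigma).
\]
For initial age $u$ and $s\le t+1$ we have $C_s\le2^p(C_t+|u|^p+1)+g^p$. So the left-hand side converges to $\E(C^{\sigma,\upsilon}_{\tau-\sigma}\mid\F_\sigma)$ wherever the latter is finite. This proves (a). With $\sigma=0$ it also shows that $R_n\downarrow R$, so $R$ is Borel.

Waiting until $\sigma$ and then using the optimal rule for $R_n$ gives $R(u,x)\le\E_{u,x}[L_\sigma+R_n(U_\sigma,X_\sigma)]$. Since $R_n\le M$ and $M(X_\sigma)$ is integrable, the inequality in (b) follows. If $\tau\ge\sigma$ is optimal, then (a) gives
\[
R(u,x)=\E_{u,x}[L_\sigma+C_{\tau-\sigma}^{\sigma,U_\sigma}]\ge\E_{u,x}[L_\sigma+R(U_\sigma,X_\sigma)]\ge R(u,x).
\]
This proves both equality statements.

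For existence, put $e(\tau)=\E_{u,x}C_\tau-R(u,x)\ge0$. From $C_{\tau\wedge\tau'}+C_{\tau\vee\tau'}=C_\tau+C_{\tau'}$ we get $e(\tau\wedge\tau')\le e(\tau)+e(\tau')$. Choose $\tau_n$ with $e(\tau_n)\le2^{-n}$. Continuity of $C$ on $[0,\infty]$ and Fatou's lemma give $e(\inf_{j\ge n}\tau_j)\le2^{1-n}$, and then $e(\liminf_n\tau_n)=0$.
\end{proof}

\begin{proof}[Proof of \eqref{tail}]
Let $\mu=\E X_1$. The martingale $N_t=\mu t-X_t$ has a finite $q$-th moment, which is a polynomial in $t$ of degree $q/2$. Let $x\ge1$, let $j\ge0$ be an integer, and put $z=x+j$. If $x+X_t\le0$ for some $t\ge j$, then $N_t\ge(1\wedge\frac\mu2)(z+t)$. Apply Doob's inequality on each range $2^iz\le z+t\le2^{i+1}z$. This gives
\[
\P_x(g>j)\le k\sum_{i\ge0}\frac{(2^{i+1}z)^{q/2}}{(2^iz)^q}\le k\,(x+j)^{-q/2}.
\]
Since $g^p\le\lceil g\rceil$, summing over $j$ proves \eqref{tail}.
\end{proof}

\end{document}
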